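\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\el}{\boldsymbol{\ell}}
\newcommand{\ddx}{\frac{\mathrm d}{\mathrm dx}}
\newcommand{\hot}{\mathrm{h.o.t.}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lt}{Lt}

\begin{document}

\title[Power-log transseries and the Abel equation]{Normal forms and embeddings for power-log transseries via the Abel equation}
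\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c proved a normal form theorem and an embedding theorem for transseries in $x$ and $\log x$. We give a short proof of both. One mean value formula, solved for each of its two unknowns, yields the Abel function, the conjugacies and the flow. It treats the parabolic and hyperbolic cases at once and preserves the finite type. We also correct two constants in the original statement, and show that its finite type clause is false in the strongly hyperbolic case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Description of the problem and motivation}

Given a map of one variable near a fixed point, one would like to find the simplest map conjugate to it, and to know whether it is the time-one map of a vector field. For formal power series both questions have classical answers. The return map of a hyperbolic polycycle, however, has an expansion involving $\log x$ and real powers of $x$. This led Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} to study the two questions in the following classes.

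Put $\el=-1/\log x$, and let $\preceq$ be the lexicographic order on $\R\times\Z$. Let $K$ be the Hahn field of real series
\[
g=\sum_{(\beta,m)\in\R\times\Z}[g]_{\beta,m}\,x^\beta\el^m
\]
whose support $\cS(g)=\{(\beta,m):[g]_{\beta,m}\ne0\}$ is well-ordered. The least element of the support is the \emph{order} $\ord g$, with $\ord0=\infty$. The corresponding term is the \emph{leading term} $\Lt(g)$, and ``h.o.t.'' means terms of higher order than those written. The algebra $\cL$ consists of the series supported in $\R_{>0}\times\Z$. Its subalgebra $\cL_\fD$ of series of \emph{finite type} consists of those supported in a semigroup generated by $(0,1)$ and finitely many elements of $\R_{>0}\times\Z$. Finally,
\[
\cL^H=\{\lambda x^\alpha+\hot:\lambda,\alpha>0\},\qquad \cL^0=\{\lambda x+\hot:\lambda>0\},
\]
and $\cL^H_\fD$, $\cL^0_\fD$ are their intersections with $\cL_\fD$. These four sets are groups under composition.

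In \cite{MRRZ}, the normal form is reached by a transfinite composition of elementary changes of variables, and the finite type is checked by a separate study of supports. The vector field is obtained as the logarithm of a composition operator, which requires convergence estimates in the hyperbolic case.

Later proofs of the normal form theorem allow iterated logarithms and use fixed point theorems, with separate arguments for the hyperbolic \cite{PRRS}, parabolic \cite{Pe1} and strongly hyperbolic \cite{Pe2} cases. Bagayoko \cite{Ba} studies parabolic conjugacy in more general fields, using the Baker--Campbell--Hausdorff formula and transfinite approximation.

We use instead the Abel equation $\Psi\circ f=\Psi+1$. Conjugating two maps by comparing their Abel functions (Fatou coordinates) is a classical idea, as is the B\"ottcher equation used in the strongly hyperbolic case; see \cite{Mi}. The closest earlier work on transseries is that of Edgar \cite{Ed}. He obtains real iterates from the Abel equation in the full field of transseries. By a recursive system of differential equations, he also constructs iteration groups with a common support and entire coefficients; in the variable $-\log x$ this applies to the elements of $\cL^0$. In \cite[Proposition 4.3]{Fatou}, a formal Fatou coordinate is deduced from the embedding theorem of \cite{MRRZ}. We argue in the opposite direction.

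\subsection{Overview of the results}

A series $f=\lambda x^\alpha+\hot\in\cL^H$ is \emph{strongly hyperbolic} if $\alpha\ne1$, \emph{hyperbolic} if $\alpha=1$ and $\lambda\neq1$, and \emph{parabolic} if $\alpha=\lambda=1$. Two series $f,g$ are \emph{formally equivalent} in $\cL^0$ (in $\cL^0_\fD$) if $g=\varphi^{-1}\circ f\circ\varphi$ for some $\varphi$ in that group.

\begin{defn}
A \emph{flow} is a family $(f^t)_{t\in\R}$ in $\cL^H$ with $f^0=x$ and $f^s\circ f^t=f^{s+t}$. The series $f^1$ is said to \emph{embed} in it. It is a \emph{$\mathcal C^1$-flow} if all the supports $\cS(f^t)$ lie in one well-ordered set and each coefficient is $\mathcal C^1$ in $t$. It is then called a flow of the vector field $X=\xi\ddx$, where $\xi=\partial_tf^t|_{t=0}$, and $f^1$ is the \emph{time-one map} of $X$.
\end{defn}

We prove the two main theorems of \cite{MRRZ}. Their precise forms are in Sections~\ref{sec:A} and~\ref{sec:B}.

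\begin{thmA}
Every $f\in\cL^H$ is formally equivalent in $\cL^0$ to a sum of at most three power-log terms. If $f$ is parabolic or hyperbolic, it is also equivalent to the time-one map of a vector field which is rational in power-log monomials. If moreover $f$ is of finite type, both equivalences hold in $\cL_\fD^0$.
\end{thmA}

\begin{thmB}
Every $f\in\cL^H$ embeds in a flow. If $f$ is parabolic or hyperbolic, it embeds in a $\mathcal C^1$-flow of a unique vector field $\xi\ddx$ with $\xi\in\cL$, and $\xi$ is of finite type if $f$ is.
\end{thmB}

The arXiv text of \cite{MRRZ}, to which our comparisons refer, also asserts that a strongly hyperbolic series of finite type has a normalizing change of variables and a flow of finite type. We do not prove these two assertions, because they are false. Section~\ref{sec:ex} gives counterexamples, and determines the exponents for which the first one holds. Two smaller corrections are recorded in Remarks~\ref{rem:constants} and~\ref{rem:topology}.

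The proof rests on the identity
\[
\Psi\circ(xe^u)-\Psi=u\int_0^1(x\Psi')\circ(xe^{su})\,\mathrm ds .
\]
The integral is an average of triangular operators with positive diagonals, so it is invertible. Solving for $\Psi$ therefore gives the Abel function. Solving for $u$ gives the flow and the conjugacies. The only obstruction to conjugacy beyond the leading term is that a primitive of $\el/x$ is $\log\el$, which is not in $K$. This accounts for the residual term of the normal form.

\section{The Hahn field, its derivation and composition}

We write $g=O(h)$ if $\ord g\succeq\ord h$, and $g=o(h)$ if $\ord g\succ\ord h$. A series is \emph{bounded} if it is $O(1)$ and \emph{infinitesimal} if it is $o(1)$. Limits, and derivatives or integrals in a real parameter, are taken coefficient by coefficient. For a well-ordered set $S$, let $K_S$ be the space of series supported in $S$.

\subsection{Supports}

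We use Neumann's lemma \cite{Ne} in the following form. If $S,T\subset\R\times\Z$ are well-ordered, so is $S+T$, and each of its elements is a sum $s+t$ in finitely many ways. If all elements of $S$ are $\succ(0,0)$, the monoid generated by $S$ is well-ordered, and each of its elements is the sum of only finitely many finite sequences in $S$.

Throughout, $\Gamma$ denotes a well-ordered submonoid of $\R\times\Z$ containing $(0,1)$. Any finitely many bounded series lie in some $K_\Gamma$. The ring $K_\Gamma$ is closed under $\exp$, and under inversion and logarithm of series with positive constant term. In particular, the elements of $\cL^H$ are the series $x^\alpha e^u$ with $\alpha>0$ and $u$ bounded.

Say that $g\in K$ is of \emph{finite type} if $\cS(g)\subset\gamma+\Gamma$ for some $\gamma$ and some finitely generated $\Gamma$. If $g$ is also bounded, we can take $\gamma=(0,0)$. Indeed, let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. By Dickson's lemma, the set of $n\in\N^r$ with $\gamma+\sum n_i\gamma_i\succeq(0,0)$ has finitely many minimal elements for the product order, and it suffices to adjoin the corresponding sums to $\Gamma$.

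Applying this to $g/\Lt(g)$, we see that the series of finite type form a field, that those in $\cL$ form $\cL_\fD$, and that $x^\alpha e^u$ is of finite type if and only if $u$ is. Whenever we choose $K_\Gamma$ to contain finitely many bounded series of finite type, we take $\Gamma$ finitely generated.

\subsection{Derivation}

Let $\widehat K=K\oplus\R\log\el$ and $D=x\ddx$, so that
\[
D(x^\beta\el^m)=\beta x^\beta\el^m+mx^\beta\el^{m+1},\qquad D\log\el=\el .
\]
We need two properties.

\smallskip\noindent
(D1) If $g\in K$ has order $(\beta,m)\ne(0,0)$, then $Dg$ has order $(\beta,m)$ when $\beta\ne0$, and $(0,m+1)$ when $\beta=0$. We always have $Dg=O(g)$. If $g=O(\el^n)$, then $Dg=O(\el^{n+1})$, and if $g$ is bounded, then $Dg=O(\el^2)$.

\smallskip\noindent
(D2) Every $w\in K$ equals $D\Psi$ for some $\Psi\in\widehat K$, unique up to an additive constant. The coefficient of $\log\el$ in $\Psi$ is $[w]_{0,1}$. If $w$ is of finite type, so is the component of $\Psi$ in $K$.

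\smallskip
Property (D1) is read off from the formula for $D$. For (D2), note that $D(x^\beta p)=x^\beta(\beta+\partial)p$ for $p\in\R((\el))$, where $\partial=\el^2\,\mathrm d/\mathrm d\el$. If $\beta\ne0$, the operator $\beta+\partial$ has the inverse $\sum_{j\ge0}\beta^{-j-1}(-\partial)^j$. If $\beta=0$, integrate term by term; the term $\el$ gives $\log\el$. Each exponent of $w$ is thereby shifted by vectors $(0,j)$ with $j\ge-1$.

\subsection{Composition}

Let $f=x^\alpha e^u$ with $u\in K_\Gamma$. For $g\in\widehat K$, the composition $g\circ f$ is defined term by term by
\begin{equation}\label{eq:comp}
(x^\beta\el^m)\circ f=x^{\alpha\beta}\el^m\,e^{\beta u}(\alpha-\el u)^{-m},\qquad
(\log\el)\circ f=\log\el-\log(\alpha-\el u).
\end{equation}
As in \cite{MRRZ}, we take the basic rules of composition from the general theory of transseries \cite[Sections 6 and 7]{DMM}. They are: $g\mapsto g\circ f$ is a field morphism of $K$ commuting with $\exp$ on bounded series; $(g\circ f)\circ h=g\circ(f\circ h)$ for $g\in\widehat K$ and $f,h\in\cL^H$; and $\cL^H,\cL^0,\cL^H_\fD,\cL^0_\fD$ are groups. For $\alpha=1$, formula \eqref{eq:comp} gives two more properties.

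\smallskip\noindent
(C1) If $g\in K$ has order $(\beta,m)$, then $\Lt(g\circ xe^u)=e^{\beta[u]_{0,0}}\Lt(g)$ and $\cS(g\circ xe^u)\subset\cS(g)+\Gamma$.

\smallskip\noindent
(C2) For fixed $g\in\widehat K$ and $\Gamma$, each coefficient of $g\circ xe^u$ is an entire function of finitely many coefficients of $u\in K_\Gamma$.

\smallskip
To see (C2), expand \eqref{eq:comp} in powers of the infinitesimals $u-[u]_{0,0}$ and $\el u$. By Neumann's lemma, finitely many terms contribute to a given exponent. Each is a constant times a product of coefficients of $u$ and a factor $e^{\beta[u]_{0,0}}$.

\section{The Abel equation in search of normal forms and flows}

\subsection{Two lemmas}

If $u_s\in K_\Gamma$ has $\mathcal C^1$ coefficients in a parameter $s$, then
\begin{equation}\label{eq:chain}
\partial_s(g\circ xe^{u_s})=(\partial_su_s)\cdot(Dg)\circ xe^{u_s},\qquad g\in\widehat K .
\end{equation}
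Indeed, each coefficient involves only finitely many terms of $g$, so we may take $g=x^\beta\el^m$ or $g=\log\el$. Then we differentiate \eqref{eq:comp} and use $\el\circ xe^u=\el/(1-\el u)$.

\begin{lem}[Mean value formula]\label{lem:mean}
For $u,v\in K_\Gamma$, define a linear operator on $K$ by
\[
M_{u,v}h=\int_0^1h\circ xe^{v+s(u-v)}\,\mathrm ds .
\]
Then $\cS(M_{u,v}h)\subset\cS(h)+\Gamma$, and
\begin{equation}\label{eq:mean}
g\circ xe^u-g\circ xe^v=(u-v)\,M_{u,v}(Dg),\qquad g\in\widehat K .
\end{equation}
If $h$ has order $(\beta,m)$, then $\Lt(M_{u,v}h)=c_\beta\Lt(h)$, with $c_\beta>0$ depending only on $\beta,u,v$. Moreover $c_\beta=1$ if $\beta=0$, or if $u$ and $v$ are infinitesimal.
\end{lem}

\begin{proof}
Integrating \eqref{eq:chain} gives \eqref{eq:mean}. The rest follows from (C1), with
$c_\beta=\int_0^1\exp\big(\beta[v+s(u-v)]_{0,0}\big)\,\mathrm ds$.
\end{proof}

\begin{lem}[Triangular systems]\label{lem:tri}
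Let $S$ be well-ordered, let $(c_\gamma)_{\gamma\in S}$ be nonzero real numbers, and let $\Phi:K_S\to K_S$ satisfy
\[
\Lt\big(\Phi(u)-\Phi(v)\big)=c_\gamma\Lt(u-v)\quad\text{whenever }\ord(u-v)=\gamma\in S .
\]
Then $\Phi$ is bijective. The solution of $\Phi(v)=h$ is given by
\begin{equation}\label{eq:rec}
c_\gamma[v]_\gamma=[h]_\gamma-[\Phi(v_{\prec\gamma})]_\gamma,\qquad\gamma\in S,
\end{equation}
where $v_{\prec\gamma}$ is the sum of the terms of $v$ of order $\prec\gamma$.
\end{lem}

\begin{proof}
The hypothesis, applied to $v$ and $v_{\prec\gamma}$, gives $[\Phi(v)]_\gamma=[\Phi(v_{\prec\gamma})]_\gamma+c_\gamma[v]_\gamma$. So $\Phi(v)=h$ is equivalent to \eqref{eq:rec}. This recursion has exactly one solution because $S$ is well-ordered.
\end{proof}

\subsection{Solving for the Abel function}

\begin{prop}\label{prop:abel}
Let $f=xe^u\in\cL^0$, $f\neq x$. The equation $\Psi\circ f=\Psi+1$ has a solution $\Psi_f\in\widehat K$, unique up to an additive constant. The series $w_f=D\Psi_f$ has leading term $1/\Lt(u)$, and is of finite type if $f$ is.
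\end{prop}

\begin{proof}
By \eqref{eq:mean}, the equation says that $w=D\Psi$ satisfies
\begin{equation}\label{eq:linear}
M_{u,0}\,w=1/u .
\end{equation}
By Lemma~\ref{lem:mean}, $M_{u,0}$ preserves orders, so it is injective on $K$. Choose $\Gamma$ with $u\in K_\Gamma$, and put $S=\cS(1/u)+\Gamma$. Lemma~\ref{lem:tri}, applied to $M_{u,0}$ on $K_S$, gives a solution $w\in K_S$. It is of finite type if $u$ is, and (D2) gives $\Psi_f$. If $u$ is not infinitesimal, then $\ord w=(0,0)$. So in all cases Lemma~\ref{lem:mean} gives $\Lt(w)=\Lt(M_{u,0}w)=1/\Lt(u)$.
\end{proof}

\subsection{Solving for the change of variables}

\begin{prop}\label{prop:shift}
Let $\Psi\in\widehat K$, and suppose that $w=D\Psi\ne0$ has order $(\beta,m)$.
\begin{enumerate}
\item The map $\varphi\mapsto\Psi\circ\varphi$ is injective on $\cL^0$.
\item Let $\tau\in K$ satisfy $\tau=O(w)$ if $\beta=0$, and $\tau=o(w)$ if $\beta\ne0$. Then $\Psi\circ\varphi=\Psi+\tau$ for some $\varphi\in\cL^0$, which is of finite type if $w$ and $\tau$ are.
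\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:mean}, since $M_{u,v}w\ne0$.

For (2), choose $K_\Gamma$ containing $\tau/w$ and $w/\Lt(w)$. Let $S=\Gamma$ if $\beta=0$, and $S=\Gamma\setminus\{(0,0)\}$ otherwise, so that $\tau/w\in K_S$. Put
\begin{equation}\label{eq:Phi}
\Phi(v)=\frac{\Psi\circ xe^v-\Psi}{w},\qquad v\in K_S .
\end{equation}
By Lemma~\ref{lem:mean}, for $u,v\in K_S$ we have
\[
\Phi(u)-\Phi(v)=(u-v)\,\frac{M_{u,v}w}{w},
\]
and the last factor lies in $K_\Gamma$ and has leading term $1$. Since $\Phi(0)=0$, the map $\Phi$ sends $K_S$ into itself. Lemma~\ref{lem:tri} applies with all $c_\gamma=1$, and gives $v\in K_S$ with $\Phi(v)=\tau/w$. Take $\varphi=xe^v$.
\end{proof}

A constant shift $\tau=t$ gives the flow.

\begin{prop}\label{prop:flow}
Let $w\in K$ have order $\preceq(0,0)$, let $D\Psi=w$, and put $X=w^{-1}D=(x/w)\ddx$. The equations
\[
\Psi\circ f^t=\Psi+t,\qquad t\in\R,
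\]
define a $\mathcal C^1$-flow of $X$ in $\cL^0$, whose elements are of finite type if $w$ is. For every $g\in K$,
\begin{equation}\label{eq:exp}
g\circ f^t=\exp(tX)\cdot g:=\sum_{n\ge0}\frac{t^n}{n!}X^ng ,
\end{equation}
where the series converges absolutely in each coefficient.
\end{prop}

\begin{proof}
The hypothesis on $w$ allows $\tau=t$ in Proposition~\ref{prop:shift}, with the same $\Gamma$ for all $t$. We obtain $f^t=xe^{v_t}$ with $v_t\in K_\Gamma$. Since $\Psi\circ f^s\circ f^t=\Psi+s+t$, injectivity gives the group law and $f^0=x$.

By (C2), each coefficient of the map \eqref{eq:Phi} is an entire function of finitely many coefficients of $v$. So, by induction in \eqref{eq:rec}, the coefficients of $v_t$ are entire in $t$. By (C2) again, so are those of $g\circ f^t$.

Formula \eqref{eq:chain} with $g=\Psi$ gives $\partial_tv_t=1/(w\circ f^t)$. For general $g$ it then gives $\partial_t(g\circ f^t)=(Xg)\circ f^t$. Hence \eqref{eq:exp} is the Taylor expansion at $t=0$ of a family of entire functions. Taking $g=x$ shows that $\partial_tf^t|_{t=0}=x/w$.
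\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\subsection{The residue}

For $f\in\cL^0\setminus\{x\}$, define the \emph{residue} $\rho(f)=[w_f]_{0,1}$, the coefficient of $\log\el$ in $\Psi_f$. It is invariant under formal equivalence. Indeed, $\Psi_f\circ\varphi$ solves the Abel equation of $\varphi^{-1}\circ f\circ\varphi$, and composition does not change the coefficient of $\log\el$, by \eqref{eq:comp}.

\begin{prop}\label{prop:conj}
Let $f,g\in\cL^0\setminus\{x\}$ satisfy $\Lt(w_f)=\Lt(w_g)$ and $\rho(f)=\rho(g)$. Then $f$ and $g$ are formally equivalent in $\cL^0$, and in $\cL^0_\fD$ if both are of finite type.
\end{prop}

\begin{proof}
The residues agree, so $\tau=\Psi_g-\Psi_f$ lies in $K$. By (D2), it is of finite type if $f$ and $g$ are. Adjust the constants so that $[\tau]_{0,0}=0$. We have $D\tau=o(w_f)$.

Let $(\beta,m)=\ord w_f$, so that $\beta\le0$. If $\beta<0$, then (D1) gives $\tau=o(w_f)$. If $\beta=0$, then $D\tau=O(\el^{m+1})$, and (D1) gives $\tau=O(w_f)$. By Proposition~\ref{prop:shift}(2), there is $\varphi$ in the required group with $\Psi_f\circ\varphi=\Psi_g$. Then
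\[
\Psi_f\circ f\circ\varphi=\Psi_g+1=\Psi_g\circ g=\Psi_f\circ\varphi\circ g ,
\]
so $f\circ\varphi=\varphi\circ g$ by Proposition~\ref{prop:shift}(1).
\end{proof}

It remains to compute the residue. For parabolic series, formulas of this kind appear in \cite[Main Theorem]{Pe1}, which follows \cite[Proposition 9.3]{Tub}.

\begin{lem}\label{lem:res}
If $f=xe^u\in\cL^0$ and $\ord u=(\beta,k)$, then $\rho(f)=[1/u]_{0,1}+k/2$.
\end{lem}

\begin{proof}
Put $h=1/u+\beta/2+k\el/2$, so that $h=O(1/u)$. Two integrations by parts, using \eqref{eq:chain} and (C1), give
\[
M_{u,0}h=h+\frac u2Dh+\frac{u^2}2\int_0^1(1-s)^2\,(D^2h)\circ xe^{su}\,\mathrm ds=h+\frac u2Dh+O(u^2D^2h).
\]
By (D1), the remainder is $O(u)$ if $\beta>0$, and $O(u\el^2)$ if $\beta=0$. In both cases it is $o(\el)$. Applying (D1) to the bounded series $u/\Lt(u)$ gives $Du/u=\beta+k\el+O(\el^2)$. Hence $uDh=-\beta-k\el+O(\el^2)$, and $M_{u,0}h=1/u+o(\el)$. Since $M_{u,0}$ preserves orders, \eqref{eq:linear} gives $w_f=h+o(\el)$.
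\end{proof}

\subsection{The precise form of Theorem A}

\begin{thmA}[Formal normal forms]
Let $f\in\cL^H$, $f\ne x$.
\begin{enumerate}
\item The series $f$ is formally equivalent in $\cL^0$ to the following series $f_0$.
\begin{enumerate}
\item If $f=x+ax^\alpha\el^k+\hot$, with $a\ne0$ and $(\alpha,k)\succ(1,0)$, then
\[
f_0=x+ax^\alpha\el^k+bx^{2\alpha-1}\el^{2k+1},\qquad b=-a^2\Big[\frac{x}{f-x}\Big]_{0,1}.
\]
If $\alpha>1$, a preliminary linear change replaces $a$ by its sign.
\item If $f=\lambda x+ax\el+\hot$, with $\lambda\ne1$ and $a\in\R$, then $f_0=\lambda x+ax\el$.
\item If $f=\lambda x^\alpha+\hot$, with $\alpha\ne1$, then $f_0=x^\alpha$.
\end{enumerate}
\item In cases \textup{(a)} and \textup{(b)}, $f$ is also formally equivalent in $\cL^0$ to the time-one map $\widehat f_0=\exp(X)\cdot x$ of, respectively,
\[
X=\frac{ax^\alpha\el^k}{1+\frac{a\alpha}2x^{\alpha-1}\el^k+a\rho\,x^{\alpha-1}\el^{k+1}}\,\ddx ,
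\qquad
X=\frac{x\log\lambda}{1-\frac{a}{\lambda\log\lambda}\el}\,\ddx .
\]
Here $\rho=\frac k2-\frac b{a^2}-\frac{a\delta}{12}$, where $\delta=1$ if $(\alpha,k)=(1,1)$ and $\delta=0$ otherwise.
\item In cases \textup{(a)} and \textup{(b)}, $f_0$ and $\widehat f_0$ are of finite type. If $f$ is of finite type, all these equivalences hold in $\cL^0_\fD$.
\end{enumerate}
\end{thmA}

\subsection{Proof of the precise form of Theorem A}

\emph{The parabolic and hyperbolic cases.} Write $f=xe^u$. By Proposition~\ref{prop:abel}, $w_f$ and $w_{f_0}$ have the same leading term. We compare the residues using Lemma~\ref{lem:res}.

In case (a), put $\varepsilon=(f-x)/x$ and $\eta=\Lt(\varepsilon)=ax^{\alpha-1}\el^k$. Then $u=\log(1+\varepsilon)$, so
\[
\frac1u=\frac1\varepsilon+\frac12-\frac\varepsilon{12}+O(\el^2),\qquad
\rho(f)=\Big[\frac{x}{f-x}\Big]_{0,1}-\frac{a\delta}{12}+\frac k2=\rho .
\]
The same formula applies to $f_0$, for which
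\[
\frac x{f_0-x}=\frac1{\eta+(b/a^2)\eta^2\el}=\frac1\eta-\frac b{a^2}\el+o(\el).
\]
Hence $\rho(f_0)=\rho$. By (C1), replacing $f$ by $f(cx)/c$ multiplies $a$ by $c^{\alpha-1}$, which proves the claim about the sign.

In case (b), $u=\log\lambda+(a/\lambda)\el+o(\el)$, and the same expansion holds for $f_0$. Hence $\rho(f)=\rho(f_0)=-a/(\lambda\log^2\lambda)$.

The two vector fields in (2) are $X=w_0^{-1}D$ with, respectively,
\[
w_0=\frac1\eta+\frac\alpha2+\rho(f)\el,\qquad w_0=\frac1{\log\lambda}+\rho(f)\el .
\]
By Proposition~\ref{prop:flow}, $\widehat f_0$ is of finite type and $w_{\widehat f_0}=w_0$. This series has the same leading term as $w_f$ and the same coefficient of $\el$. Proposition~\ref{prop:conj}, applied to $(f,f_0)$ and to $(f,\widehat f_0)$, now proves (1a), (1b), (2) and (3).

\medskip
\emph{The strongly hyperbolic case.} Passing to $f^{-1}$ if necessary, assume $\alpha>1$, and write $f=x^\alpha e^u$. For $\psi=xe^v\in\cL^0$, the B\"ottcher equation $\psi\circ f=x^\alpha\circ\psi$ reads
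\begin{equation}\label{eq:bott}
\alpha v-v\circ f=u .
\end{equation}
Let $v$ be bounded, of order $(\beta,m)$. By \eqref{eq:comp}, the left side has leading term $\alpha\Lt(v)$ if $\beta>0$. If $\beta=0$, then $m\ge0$ and the leading term is $(\alpha-\alpha^{-m})\Lt(v)$. These factors are nonzero. In particular, \eqref{eq:bott} has at most one bounded solution.

Choose a monoid $\Gamma_0$ as in Section~2 with $u\in K_{\Gamma_0}$, and put $\sigma(\beta,m)=(\alpha\beta,m)$. The set $\bigcup_{n\ge0}\sigma^n(\Gamma_0)$ is well-ordered. Indeed, $\sigma$ fixes $\{0\}\times\Z$, and the positive first coordinates in $\Gamma_0$ are bounded away from $0$. So any part of this union which is bounded above lies in finitely many of the well-ordered sets $\sigma^n(\Gamma_0)$.

The monoid $\Gamma$ generated by this union is well-ordered and stable under $\sigma$. By \eqref{eq:comp}, the map $v\mapsto\alpha v-v\circ f$ sends $K_\Gamma$ into itself. Lemma~\ref{lem:tri} gives a solution $v\in K_\Gamma$, and $\psi\circ f\circ\psi^{-1}=x^\alpha$. \qed

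\begin{rem}\label{rem:constants}
The two families of vector fields in (2) are those of \cite{MRRZ}, but they are parametrized differently there. The constant $a\rho$ appears as $-(ak/2+b/a)$, and $-a/(\lambda\log\lambda)$ appears as $a/(2(\lambda-1))$. Since the residue is an invariant, the values given above are the only ones compatible with the parameters of $f_0$.
\end{rem}

\section{Proof of Theorem B}\label{sec:B}

\subsection{Theorem B in the parabolic and hyperbolic cases}

\begin{thmB}[Parabolic and hyperbolic elements]
Let $f\in\cL^0$. Then $f$ embeds in exactly one $\mathcal C^1$-flow $(f^t)$, and hence is the time-one map of exactly one vector field $X=\xi\ddx$, $\xi\in\cL$. Moreover:
\begin{enumerate}
\item $\ord\xi\succ(1,0)$ if $f$ is parabolic, and $\ord\xi=(1,0)$ if $f$ is hyperbolic.
\item If $f$ is of finite type, so are $\xi$ and all the $f^t$.
\item For every $g\in\cL$, the series $\exp(tX)\cdot g$ converges in each coefficient to $g\circ f^t$. In particular, $f=\exp(X)\cdot x$. If $f$ is parabolic, each coefficient of this series is a finite sum.
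\end{enumerate}
\end{thmB}

\begin{proof}
\emph{Existence.} If $f=x$, take $X=0$ and $f^t=x$. Otherwise write $f=xe^u$, and apply Proposition~\ref{prop:flow} to $w_f$. This gives a $\mathcal C^1$-flow with $\xi=x/w_f$, so that $\Lt(\xi)=x\Lt(u)$. Since $\Psi_f\circ f^1=\Psi_f+1=\Psi_f\circ f$, we have $f^1=f$. Statements (1)--(3) follow, except for the last sentence.

For that sentence, note that $1/w_f\in K_\Gamma$ is infinitesimal when $f$ is parabolic. So each exponent of $X^ng$ is an exponent of $g$ plus $n$ nonzero elements of $\Gamma$. By Neumann's lemma, a given exponent occurs for finitely many $n$.

\emph{Uniqueness.} Let $(g^t)$ be a $\mathcal C^1$-flow with $g^1=f$. Fix $n\ge1$ and put $h=g^{1/n}$. Leading exponents multiply under composition, so $h\in\cL^0$. If $h=x$, then $f=x$ and $h=f^{1/n}$. If $h\ne x$, then $\Psi_h\circ f=\Psi_h+n$, so $f\ne x$ and $\Psi_h/n$ solves the Abel equation of $f$. By Proposition~\ref{prop:abel}, $\Psi_h/n$ differs from $\Psi_f$ by a constant. Hence $\Psi_f\circ h=\Psi_f+1/n$, and again $h=f^{1/n}$.

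Thus $g^t=f^t$ for all rational $t$. The coefficients are continuous, so the equality holds for all real $t$.
\end{proof}

\begin{rem}\label{rem:topology}
In \cite{MRRZ}, the convergence in (3) is stated for parabolic $f$ in the valuation topology, where the order of the remainder must tend to infinity. Let $(\alpha,k)=\ord(f-x)$. If $\alpha>1$, this stronger convergence holds, since $X$ raises the exponent of $x$ by at least $\alpha-1$. If $\alpha=1$, it fails, since $X^nx$ has order $(1,nk)\prec(2,0)$ for all $n$.
\end{rem}

\subsection{Theorem B in the strongly hyperbolic case}

\begin{thmB}[Strongly hyperbolic elements]
Every strongly hyperbolic $f\in\cL^H$ embeds in a flow.
\end{thmB}

\begin{proof}
By Theorem A, $f=\psi^{-1}\circ x^\alpha\circ\psi$ with $\psi\in\cL^0$. Take $f^t=\psi^{-1}\circ x^{\alpha^t}\circ\psi$.
\end{proof}

\begin{rem}
No $\mathcal C^1$-flow has a strongly hyperbolic time-one map, because the set $\{\alpha^n:n\in\Z\}$ is not well-ordered when $\alpha\neq1$. So every $\mathcal C^1$-flow is one of those in the first part of Theorem B, and equals $\exp(tX)\cdot x$ for its own field $X$. In particular, a vector field has at most one $\mathcal C^1$-flow.
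\end{rem}

\section{Examples}\label{sec:ex}

We end by showing what happens to the finite type in the strongly hyperbolic case. By passing to inverses, it suffices to consider $\alpha>1$.

\begin{prop}
For $\alpha>1$, the following are equivalent.
\begin{enumerate}
\item Every $f=\lambda x^\alpha+\hot\in\cL^H_\fD$ is formally equivalent to $x^\alpha$ in $\cL^0_\fD$.
\item The numbers $\alpha^n$, $n\ge0$, lie in a finitely generated additive submonoid of $[0,\infty)$.
\end{enumerate}
When they hold, every such $f$ embeds in a flow in $\cL^H_\fD$.
\end{prop}

Condition (2) holds when $\alpha$ is an integer. It fails for $\alpha=3/2$ and for transcendental $\alpha$.

\begin{proof}
Assume (1), and take $f=x^\alpha e^x$. The unique bounded solution of \eqref{eq:bott} is $v=\sum_{n\ge0}\alpha^{-n-1}f^{\circ n}$, where $f^{\circ0}=x$. The iterates
\[
f^{\circ n}=x^{\alpha^n}\exp\Big(\sum_{j<n}\alpha^{n-1-j}f^{\circ j}\Big)
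\]
have nonnegative coefficients, by induction. So $\cS(v)$ contains every $(\alpha^n,0)$. By (1), $v$ is of finite type, and (2) follows by projecting to the first coordinate.

Assume (2), with positive generators $p_1,\dots,p_r$. In the proof of Theorem A(1c), we can take $\Gamma_0$ generated by $(0,1)$ and finitely many $(\beta_i,m_i)$ with $\beta_i>0$. Lowering the $m_i$ only enlarges $\Gamma_0$, so assume $m_i\le0$. If $\alpha^n=p_{j_1}+\dots+p_{j_N}$, then
\[
\sigma^n(\beta_i,m_i)=(p_{j_1}\beta_i,m_i)+\dots+(p_{j_N}\beta_i,m_i)+(N-1)|m_i|\,(0,1).
\]
Thus $\Gamma$ lies in the monoid generated by $(0,1)$ and the finitely many $(p_j\beta_i,m_i)$. Hence $\psi$ is of finite type, and so is each $\psi^{-1}\circ x^{\alpha^t}\circ\psi$.
\end{proof}

The embedding can fail in finite type as well. Edgar \cite[Example 4.8]{Ed} found the same phenomenon for grid-based transseries.

\begin{example}
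Let $\theta>1$ be transcendental. We show that $f=x^{\theta^2}e^x\in\cL^H_\fD$ has no compositional square root in $\cL^H_\fD$. Hence it embeds in no flow in $\cL^H_\fD$.

Suppose $g\circ g=f$ with $g\in\cL^H$. Then $g=x^\theta e^h$ with $h$ bounded, and
\begin{equation}\label{eq:root}
\theta h+h\circ g=x .
\end{equation}
The leading term of the left side is a positive multiple of $\Lt(h)$, and we find $\Lt(h)=x/\theta$.

Let $P$ be the additive monoid generated by $1,\theta,\theta^2,\dots$. We claim that $\cS(h)\subset P\times\{0\}$. Otherwise, let $\gamma$ be the least exponent of $h$ outside this set. By \eqref{eq:root}, $\gamma$ occurs in $(x^\beta\el^m)\circ g$ for some $(\beta,m)\in\cS(h)$. Then $(\beta,m)\prec(\theta\beta,m)\preceq\gamma$, so $\beta\in P$ and $m=0$. By \eqref{eq:comp}, $\gamma$ is $(\theta\beta,0)$ plus a sum of exponents of $h$, each smaller than $\gamma$. So $\gamma\in P\times\{0\}$, a contradiction.

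Since $\theta$ is transcendental, $\theta^{n+1}$ is not a sum of two nonzero elements of $P$. Hence $[h\circ g]_{\theta^{n+1},0}=[h]_{\theta^n,0}$, and \eqref{eq:root} gives $[h]_{\theta^n,0}=(-1)^n\theta^{-n-1}\ne0$ for all $n\geq0$. The numbers $\theta^n$ are linearly independent over $\mathbb Q$, so neither $h$ nor $g$ is of finite type.
\end{example}

\end{document}
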